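\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\torso}{\mathbf{torso}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\title{Obstructions to Cyclability\\ and the Complexity of Hypohamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 1967 Watkins and Mesner described the separators that prevent three vertices of a graph from lying on a cycle. We prove that a finite description of this kind exists for any number of vertices, in all graphs. If $k\geq 3$ vertices lie on no common cycle, then they lie on no common cycle in the torso of some set of $2^{O(k^3\log k)}$ vertices containing them. It follows that deciding whether every $k$ vertices of a graph lie on a cycle is {\sf co-W[1]}-complete. We also prove that recognizing hypohamiltonian graphs is {\sf DP}-complete, even for graphs of bounded degree. These results answer two questions of Golovach, Kami\'nski, Maniatis, and Thilikos.
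\end{abstract}

\section{Introduction}

Menger's theorem says that when a graph lacks $k$ disjoint paths between two sets, fewer than $k$ vertices are responsible. One would like such an explanation for other measures of connectivity too. Sometimes there is none: two paths with prescribed ends may be missing only because the graph is planar. In this paper we show that for cycles through prescribed vertices, a bounded set of separating vertices is always responsible.
\medskip

\noindent{\it Cyclability}. For a set $S$ of vertices, an \emph{$S$-cycle} is a cycle that contains $S$. A graph is \emph{$k$-cyclable} if it has an $S$-cycle for every set $S$ of $k$ vertices. By Dirac's theorem~\cite{Dirac}, $k$-connected graphs are $k$-cyclable for $k\geq 2$. Watkins and Mesner~\cite{WM} described the obstructions for three vertices, and for $k$ vertices in $(k-1)$-connected graphs. Kelmans and Lomonosov~\cite{KL} continued this study for sets whose size is close to the connectivity. We know of no earlier result of this kind for general $k$ without a connectivity assumption.

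Golovach, Kami\'nski, Maniatis, and Thilikos~\cite{GKMT} began the algorithmic study of the following problem.

\begin{center}
\fbox{\begin{minipage}{11cm}
{\sc Cyclability}\\
{\sl Input}: A graph $G$ and an integer $k$, which is the parameter.\\
{\sl Question}: Is $G$ $k$-cyclable?
\end{minipage}}
\end{center}

They proved that it is {\sf co-W[1]}-hard in general and fixed-parameter tractable on planar graphs, and asked whether it is complete for some class ${\sf W}[i]$ or ${\sf co}\mbox{-}{\sf W}[i]$. Tractability has since been extended to all classes excluding a minor or a topological minor~\cite{GST,SSSTV}. For algorithms that test one given set $S$, see~\cite{BCW,BHT,GRZ,Wahlstrom}.
\medskip

\noindent{\it Hypohamiltonicity}. A graph $G$ is \emph{hypohamiltonian} if $G$ has no Hamiltonian cycle, while $G-v$ has one for every vertex $v$. These are the $n$-vertex graphs that are $(n-1)$-cyclable and not $n$-cyclable. They have been studied since the 1960s, largely through constructions~\cite{Chvatal,Thomassen74,Thomassen81}, and they give rise to facets of the monotone travelling salesman polytope~\cite{Grotschel}.

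Their recognition belongs to {\sf DP}, the class of intersections of a language in {\sf NP} with a language in {\sf co-NP}. Papadimitriou and Yannakakis~\cite{PY} introduced this class in their study of facets. The complexity of recognizing hypohamiltonian graphs is recorded as open in~\cite{GKMT}, and we know of no earlier proof of {\sf NP}-hardness or of {\sf co-NP}-hardness.\footnote{Hardness on certain bipartite graphs is stated in passing in~\cite{KRAS}. However, no bipartite graph is hypohamiltonian.}
\medskip

\noindent{\it Our results}. For $Z\subseteq V(G)$, the graph $\torso(G,Z)$ has vertex set $Z$, and two of its vertices are adjacent if they are joined in $G$ by a path with no internal vertex in $Z$. Thus the torso treats every component of $G-Z$ as if it could carry any collection of paths. Our first result says that a set $Z$ of bounded size suffices to explain the absence of an $S$-cycle.

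\begin{theorem}\label{thm:torso}
There is a computable function $f(k)=2^{O(k^3\log k)}$ such that, for every graph $G$ and every set $S$ of $k\geq 3$ vertices of $G$, exactly one of the following holds.
\begin{itemize}
\item[i)] $G$ has an $S$-cycle.
\item[ii)] There is a set $Z\supseteq S$ of at most $f(k)$ vertices such that $\torso(G,Z)$ has no $S$-cycle.
\end{itemize}
\end{theorem}

Hence there are finitely many obstructions for each $k$. In logical terms, the existence of a cycle through $k$ given vertices is expressible in \emph{separator logic}, which is first-order logic with predicates for connectivity after vertex deletions (see~\cite{PSSTV}). It is essential that the cycle may visit $S$ in any order. A large grid has no cycle visiting its four corners in a crossing order, although every torso of bounded size containing the corners has one.

Theorem~\ref{thm:torso} determines the parameterized complexity of {\sc Cyclability}.

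\begin{theorem}\label{thm:W}
{\sc Cyclability} is {\sf co-W[1]}-complete.
\end{theorem}

Our last result concerns the other end of the range of $k$.

\begin{theorem}\label{thm:DP}
Deciding whether a graph is hypohamiltonian is {\sf DP}-complete under polynomial-time many-one reductions, even for graphs of maximum degree at most $240$.
\end{theorem}

In particular, unless ${\sf NP}={\sf co}\mbox{-}{\sf NP}$, no system of efficiently checkable constructions generates every hypohamiltonian graph by a derivation of polynomial size.
\medskip

\noindent{\it Our techniques}. For Theorem~\ref{thm:torso} we pass to an edge-maximal graph without an $S$-cycle, as in Lov\'asz's proof of Tutte's theorem~\cite{Lovasz}. We then count the vertices whose neighborhood is not a clique. There are two new ingredients. The first is a rank argument, applied to Wahlstr\"om's determinant formula for $S$-cycles~\cite{Wahlstrom}, that places every such vertex in a minimal separator of size at most $2k-2$. The second is a rerouting lemma, which shows that no such vertex lies between two linked separations that behave alike. We combine them using the induction on minimal separators of Marx, O'Sullivan, and Razgon~\cite{MOR}. Theorem~\ref{thm:W} follows because a guessed obstruction can be verified with the connectivity oracle of Pilipczuk et al.~\cite{PSSTV}.

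The difficulty in Theorem~\ref{thm:DP} is that deleting \emph{any} vertex of any gadget must create a Hamiltonian cycle. We show that it is enough to achieve this on a dominating set, provided that all other vertices have degree three. This extends Thomassen's substitution of fragments of the Petersen graph~\cite{Thomassen74,Thomassen81}. We then encode an exact cover problem using Chv\'atal's flip-flop~\cite{Chvatal}.
\medskip

\noindent{\it Structure of the paper}. Section~\ref{sec:def} fixes the notation. Theorems~\ref{thm:torso} and~\ref{thm:W} are proved in Sections~\ref{sec:bottle} and~\ref{sec:alg}. Section~\ref{sec:hard}, which can be read independently, proves Theorem~\ref{thm:DP}. Section~\ref{sec:disc} lists some open problems.

\section{Definitions and preliminary results}\label{sec:def}

Graphs are finite and simple. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. We sometimes identify a subgraph with its vertex set.

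\begin{observation}\label{obs:exchange}
Let $xy$ and $x'y'$ be disjoint edges of a cycle. Replacing them by a suitable one of the pairs $\{xx',yy'\}$ and $\{xy',yx'\}$ gives a cycle on the same vertices.
\end{observation}

\paragraph{Separators.} Let $X,Y\subseteq V(G)$. An \emph{$X$--$Y$ path} starts in $X$ and ends in $Y$, and may be a single vertex. An \emph{$X$--$Y$ separator} is a vertex set that meets all such paths. It is \emph{minimal} if it is minimal under inclusion.

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. We write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. An \emph{$X$--$Y$ separation} is one with $X\subseteq A$ and $Y\subseteq B$. The $X$--$Y$ separators are exactly the sets $A\cap B$ arising from these.

The \emph{meet} and \emph{join} of $(A,B)$ and $(A',B')$ are $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$. Their orders have the same sum as the orders of $(A,B)$ and $(A',B')$. Therefore the $X$--$Y$ separations of minimum order are closed under meet and join.

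\paragraph{Labeled graphs.} Fix a set $S$ with $|S|\geq3$ and a finite set $\Lambda\supseteq S$ of labels. A \emph{$\Lambda$-graph} is a graph together with an injection of $\Lambda$ into its vertices. We identify each element of $S$ with the vertex that it labels. The graph $\bA\oplus\bB$ is obtained from the disjoint union of two $\Lambda$-graphs by identifying equally labeled vertices and merging parallel edges.

We write $\bA\preceq\bA'$ if, for every $\Lambda$-graph $\bB$ such that $\bA\oplus\bB$ has an $S$-cycle, $\bA'\oplus\bB$ has one too. This relation is transitive.

\begin{observation}\label{obs:minor}
We have $\bA\preceq\bA'$ if $\bA$ is obtained from $\bA'$ by deleting edges or unlabeled vertices, dissolving unlabeled vertices of degree two, and contracting edges that have no end in $S$ and at most one labeled end.
\end{observation}

\begin{lemma}\label{lem:chain}
Let $|\Lambda|=w$. In a sequence $\bA_1\preceq\bA_2\preceq\cdots$ there are at most $w^{2w}$ indices $i$ with $\bA_{i+1}\not\preceq\bA_i$.
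\end{lemma}

\begin{proof}
Let $\mathbf{sig}(\bA)$ be the set of graphs $\rho$ with vertex set $\Lambda$ and maximum degree at most two such that $\bA\oplus\rho$ has an $S$-cycle. There are at most $w^{2w}$ candidates for $\rho$. It suffices to show that $\bA\preceq\bA'$ is equivalent to $\mathbf{sig}(\bA)\subseteq\mathbf{sig}(\bA')$.

One direction is immediate. For the other, take an $S$-cycle of $\bA\oplus\bB$. Its labeled vertices cut it into at least three paths, each lying in $\bA$ or in $\bB$. Replacing those in $\bB$ by edges gives some $\rho\in\mathbf{sig}(\bA)\subseteq\mathbf{sig}(\bA')$. Substituting the paths back into an $S$-cycle of $\bA'\oplus\rho$ gives an $S$-cycle of $\bA'\oplus\bB$.
\end{proof}

\section{Bottlenecks}\label{sec:bottle}

In the lemmata of this section, $S$ is a set of $k\geq3$ vertices of a graph $G$ that has \emph{no} $S$-cycle. A vertex $v\notin S$ is a \emph{bottleneck} if two of its neighbors are the ends of a path containing $S$. Our aim is to bound the number of bottlenecks.

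\subsection{Bottlenecks lie in small separators}

\begin{lemma}\label{lem:sep}
For every bottleneck $v$ there are $s,t\in S$ such that $v$ belongs to a minimal $(N(s)\setminus S)$--$(N(t)\setminus S)$ separator of $G-S$ of size at most $2k-2$.
\end{lemma}

\begin{proof}
Let $P$ be a path containing $S$ whose ends $u,u'$ are neighbors of $v$. Let $s$ and $t$ be the first and last vertices of $S$ on $P$. Let $R$ be the subpath from $u$ to $s$, and $R'$ the subpath from $t$ to $u'$. An edge between $R$ and $R'$ would close an $S$-cycle, so there is none. In particular, $v\notin R\cup R'$. Put
\[
I=V(G)\setminus(S\cup R\cup R'),\qquad N_a=N(R)\cap I,\qquad N_b=N(R')\cap I.
\]

\noindent{\bf Claim.} {\it $G[I]$ has at most $2k-2$ disjoint $N_a$--$N_b$ paths.}
\medskip

We first derive the lemma. By Menger's theorem, $G[I]$ has an $N_a$--$N_b$ separator $C$ with $|C|\leq2k-2$. Every $s$--$t$ path with interior in $G-S$ contains an $N_a$--$N_b$ path of $G[I]$. So $C$ separates $N(s)\setminus S$ from $N(t)\setminus S$ in $G-S$. The path formed by $R-s$, $v$, and $R'-t$ joins these two sets and meets $I$ only in $v$. Hence every minimal separator contained in $C$ contains $v$.

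It remains to prove the Claim.

\smallskip
\noindent{\sl An auxiliary graph.} Construct $H$ from $G[I\cup S]$ by replacing every $y\in S$ by two non-adjacent copies $y^1,y^2$, which inherit its adjacencies. Let $a=s^1$ and $b=t^1$. Make $a$ adjacent to all of $N_a$, make $b$ adjacent to all of $N_b$, and add the edge $ab$. Let $T$ be the set of the $2k$ copies, and let $L$ be the matching $\{y^1y^2\mid y\in S\}$.

A \emph{path system} is a set of $k$ disjoint paths of $H$ whose set of ends is $T$. It is a \emph{solution} if it forms a single cycle together with $L$. The subpath of $P$ from $s$ to $t$ and the edge $ab$ give a solution. Moreover, every solution uses $ab$. Otherwise, identifying the copies and routing the added edges along $R$ and $R'$ would give an $S$-cycle in $G$.

\smallskip
\noindent{\sl A determinant identity.} This step follows Wahlstr\"om~\cite{Wahlstrom}. We work in the field of rational functions over $\mathbb{F}_2$ in variables $x_e$, $e\in E(H)$. Let $M$ be the symmetric matrix with $M_{yz}=x_{yz}$ for $yz\in E(H)$, with $M_{yy}=1$ for $y\in I$, and with all other entries zero. Write $M[J]$ for $M[J,J]$. Since $\det M[I]$ has constant term $1$, we may define the symmetric matrices
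\[
K=M[I]^{-1}\qquad\text{and}\qquad B=M[T]+M[T,I]\,K\,M[I,T].
\]

Let $U$ range over the subsets of $T$ that contain $a$ and exactly one end of each edge of $L$. Put $\overline U=T\setminus U$. A bijection from $U\cup I$ to $\overline U\cup I$ decomposes into $k$ paths from $U$ to $\overline U$ and a permutation of the remaining vertices. Hence
\[
\det M[U\cup I,\overline U\cup I]=\sum_{\mathcal P}\det M[I\setminus V(\mathcal P)]\prod_{e\in E(\mathcal P)}x_e,
\]
where $\mathcal P$ ranges over the path systems in which every path joins $U$ to $\overline U$.

Sum this identity over $U$. A path system that forms $j$ cycles with $L$ is counted $2^{j-1}$ times, so exactly the solutions survive. The sum is therefore zero when $x_{ab}=0$. It is not identically zero, because setting all variables outside one solution to zero leaves just the monomial of that solution.

By the Schur complement formula, $\det M[U\cup I,\overline U\cup I]=\det M[I]\cdot\det B[U,\overline U]$. The same parity count gives
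\[
F:=\sum_U\det B[U,\overline U]=\sum_\pi\prod_{cd\in\pi}B_{cd},
\]
where $\pi$ ranges over the perfect matchings of $T$ that form a single cycle with $L$. We have shown that $F\neq0$ and that $F$ vanishes when $x_{ab}=0$.

\smallskip
\noindent{\sl The rank bound.} Let $T'=T\setminus\{a,b\}$ and $h=K\,M[I,T']$. Grouping the matchings by the partners of $a$ and $b$, we get
\[
F=B_{ab}\,\Phi+\sum_{c,d\in T'}B_{ac}\,\Psi_{cd}\,B_{bd},
\]
where $\Phi$ and the $\Psi_{cd}$ are polynomials in the entries of $B[T']$. None of $\Phi,\Psi,K,h$ involves the variable of an edge incident with $a$ or $b$. Also,
\begin{gather*}
B_{ab}=x_{ab}+\sum_{y\in N_a,\ z\in N_b}x_{ay}K_{yz}x_{bz},\\
B_{ac}=M_{ac}+\sum_{y\in N_a}x_{ay}h_{yc},\qquad
B_{bd}=M_{bd}+\sum_{z\in N_b}x_{bz}h_{zd}.
\end{gather*}
It follows that $F=x_{ab}\Phi$ and $\Phi\neq0$. Comparing the coefficients of $x_{ay}x_{bz}$ gives
\[
\Phi\cdot K_{yz}=(h\Psi h^{\top})_{yz}\qquad\text{for all }y\in N_a,\ z\in N_b.
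\]
Thus $K[N_a,N_b]$ has rank at most $|T'|=2k-2$.

Now let $Q_1,\ldots,Q_r$ be disjoint paths in $G[I]$, where $Q_i$ joins $y_i\in N_a$ to $z_i\in N_b$. Set all variables outside these paths to zero. Then $M[I]$ stays invertible and becomes block diagonal. For $i\neq j$ the entry $K_{y_iz_j}$ becomes zero. By Cramer's rule, $K_{y_iz_i}$ becomes $\prod_{e\in E(Q_i)}x_e/\det M[V(Q_i)]\neq0$. So $K[N_a,N_b]$ has a non-zero minor of order $r$, and $r\leq2k-2$.
\end{proof}

\subsection{Rerouting between linked separations}

\paragraph{Absorbed operations.} We use three operations on $\Lambda$-graphs.
\begin{itemize}
\item $\add_{pq}$ adds an edge between the vertices labeled $p$ and $q$.
\item $\push_q$, for $q\notin S$, attaches a new leaf to the vertex labeled $q$ and moves the label to that leaf.
\item $\swap_{pq}$, for $p,q\notin S$, exchanges the labels $p$ and $q$.
\end{itemize}
We say that $\bA$ \emph{absorbs} an operation $\theta$ if $\theta\bA\preceq\bA$. Each of the three operations preserves $\preceq$, because $(\theta\bA)\oplus\bB$ and $\bA\oplus(\theta\bB)$ are isomorphic by a map fixing $S$. Hence, if $\bA$ absorbs some of them, then it absorbs all their compositions.

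For disjoint $Q\subseteq\Lambda\setminus S$ and $W\subseteq\Lambda$ we define one more operation, $\fil_{Q,W}$. It creates a new vertex $q^*$ for each $q\in Q$, makes a clique of these vertices and those labeled by $Q\cup W$, and then moves each label $q\in Q$ to $q^*$.

\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be a graph on $Q\cup W$ in which any two vertices are joined by a path with all internal vertices in $Q$. If $\bA$ absorbs $\push_q$ for all $q\in Q$ and $\add_{pq}$ for all $pq\in E(\Gamma)$, then it absorbs $\fil_{Q,W}$.
\end{lemma}

\begin{proof}
Three applications of $\push_q$ create a path, which we denote by $q_0q_1q_2q_3$. Its vertices $q_1,q_2$ are unlabeled and have degree two.

\smallskip
\noindent{\sl Step 1: $\bA$ absorbs $\add_{pr}$ for all distinct $p,r\in Q\cup W$.} By induction along a path of $\Gamma$, we may assume that $\add_{pq}$ and $\add_{qr}$ are absorbed for some $q\in Q\setminus\{p,r\}$. Let $\bA'$ be $\push_q^3\bA$ with $q_1$ and $q_2$ both joined to $p$ and to $r$. It is built by absorbed operations, so $\bA'\preceq\bA$. Let $\bA''=\add_{pr}\push_q^3\bA$. By Observation~\ref{obs:minor}, $\add_{pr}\bA\preceq\bA''$.

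It remains to show $\bA''\preceq\bA'$. Consider an $S$-cycle of $\bA''\oplus\bB$ that uses the edge $pr$. If it avoids $q_1$, replace $pr$ by $pq_1r$. Otherwise it uses $q_1q_2$, and we apply Observation~\ref{obs:exchange} to $pr$ and $q_1q_2$. In both cases we get an $S$-cycle of $\bA'\oplus\bB$.

\smallskip
\noindent{\sl Step 2: $\bA$ absorbs $\swap_{pq}$ for all distinct $p,q\in Q$.} Let $\bA'$ be $\push_p^3\push_q^3\bA$ with the edges $p_1q_1$ and $p_2q_2$ added. By Step 1, $\bA'\preceq\bA$. Let $\bA''$ be $\push_p^3\push_q^3\bA$ with $p_1p_2,q_1q_2$ replaced by $p_1q_2,q_1p_2$. By Observation~\ref{obs:minor}, $\swap_{pq}\bA\preceq\bA''$.

Again $\bA''\preceq\bA'$. Indeed, if an $S$-cycle of $\bA''\oplus\bB$ uses both $p_1q_2$ and $q_1p_2$, we apply Observation~\ref{obs:exchange} to them. If it uses only one, say $p_1q_2$, then it avoids $q_1$, and we replace that edge by $p_1q_1q_2$.

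\smallskip
\noindent{\sl Step 3.} Let $C$ be a shortest $S$-cycle of $(\fil_{Q,W}\bA)\oplus\bB$. Here we write $q$ for the vertex that was labeled $q$ in $\bA$. For $q\in Q$, neither $q$ nor $q^*$ has two neighbors on $C$ in the clique, since it could then be skipped. So the edges of $C$ of the form $pq^*$, with $p,q\in Q$, form a matching. Extend it to a perfect matching $\{p\,\sigma(p)^*\mid p\in Q\}$.

Starting from $\bA$, add all edges between the labels of $Q\cup W$, and push every label of $Q$. Use swaps to give the leaf attached to each $p$ the label $\sigma(p)$. Then add all edges between the labels of $Q\cup W$ once more. The result $\bA'$ satisfies $\bA'\preceq\bA$, and $\bA'\oplus\bB$ contains $C$.
\end{proof}

\paragraph{Linked separations.} Let $(A,B)\leq(A',B')$ be separations of $G$, and put $C=A\cap B$ and $C'=A'\cap B'$. We call them \emph{linked} if $S\subseteq C\cap C'$, $|C|=|C'|$, and there are $|C|$ disjoint $C$--$C'$ paths. Each of these paths meets $C$ only in its first vertex and $C'$ only in its last, so it lies in $G[B\cap A']$. The one-vertex paths among them are the vertices of $C\cap C'$.

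Index the paths as $P_q$, $q\in\Lambda$, with $P_s=s$ for $s\in S$. Labeling their first vertices makes $G[A]$ a $\Lambda$-graph $\bA$, and labeling their last vertices makes $G[A']$ a $\Lambda$-graph $\bA'$. Contracting the paths shows that $\bA\preceq\bA'$.

\begin{lemma}\label{lem:strip}
If also $\bA'\preceq\bA$, then $V(G)\setminus(A\cup B')$ contains no bottleneck.
\end{lemma}

\begin{proof}
Suppose that $v\notin A\cup B'$ is a bottleneck. Then it has neighbors $u,u'$ such that $G+uu'$ has an $S$-cycle. Let $J$ be the component of $G[B\cap A']-(C\cap C')$ that contains $v$. Let $Q$ be the possibly empty set of labels of the paths $P_q$ contained in $J$. Let $W$ be the set of vertices of $C\cap C'$ with a neighbor in $J$, identified with their labels.

Define $\Gamma$ on $Q\cup W$ by making $p$ and $q$ adjacent if some path of $G[B\cap A']$ joins $P_p$ to $P_q$ and has no internal vertex on any $P_r$, $r\in\Lambda$. As $J$ is connected, $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:absorb}. By Observation~\ref{obs:minor}, we have $\push_q\bA\preceq\bA'$ for $q\in Q$ and $\add_{pq}\bA\preceq\bA'$ for $pq\in E(\Gamma)$. Since $\bA'\preceq\bA$, all these operations are absorbed by $\bA$. Hence so is $\fil_{Q,W}$.

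Let $\bB$ be $G[B\setminus(J\setminus C')]$, with the labels of $Q$ placed on $C'$ and the other labels placed on $C$. Put $J^\circ=J\setminus(C\cup C')$. Then $(\fil_{Q,W}\bA)\oplus\bB$ is the graph obtained from $G-J^\circ$ by making a clique of
\[
\Omega=(J\cap C)\cup(J\cap C')\cup W.
\]
To see this, note that every neighbor in $B$ of a vertex of $J\cap C$ belongs to $J\cup W$. We also have $N(J^\circ)\subseteq\Omega$, and so $u,u'\in J^\circ\cup\Omega$. Therefore, skipping the vertices of $J^\circ$ turns the $S$-cycle of $G+uu'$ into an $S$-cycle of $(\fil_{Q,W}\bA)\oplus\bB$.

It follows that $\bA\oplus\bB$ has an $S$-cycle. This graph is obtained from a subgraph of $G$ by contracting the paths $P_q$, $q\in Q$, which avoid $S$. So $G$ has an $S$-cycle, a contradiction.
\end{proof}

\subsection{Counting bottlenecks}

The induction below is modeled on the treewidth reduction of~\cite{MOR}. Lemma~\ref{lem:strip} allows us to recurse into only boundedly many parts. Put
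\[
w=8k^2+3k,\qquad c=w^{2w}+1,\qquad \gamma=4c\cdot81^k.
\]

\begin{lemma}\label{lem:count}
Let $0\leq e\leq2k$, and let $D\subseteq V(G)\setminus S$ satisfy $|S\cup N(D)|\leq k+4k(2k-e)$. Let $X,Y\subseteq D$, and let $\lambda$ be the minimum size of an $X$--$Y$ separator of $G[D]$. Then at most $\gamma^{e+1}$ bottlenecks of $G$ belong to minimal $X$--$Y$ separators of $G[D]$ of size at most $\min\{2k,\lambda+e\}$.
\end{lemma}

\begin{proof}
We use induction on $e$. We may assume $1\leq\lambda\leq2k$, as otherwise there is nothing to count. Take a maximal chain $(A_1,B_1)<\cdots<(A_m,B_m)$ of $X$--$Y$ separations of $G[D]$ of order $\lambda$. Put $(A_0,B_0)=(\emptyset,D)$, $(A_{m+1},B_{m+1})=(D,\emptyset)$, and $C_i=A_i\cap B_i$. The \emph{cells} are the sets $D_i=D\setminus(A_i\cup B_{i+1})$ for $0\leq i\leq m$. Every vertex of $D$ lies in a cell or in some $C_i$, and $N(D_i)\cap D\subseteq C_i\cup C_{i+1}$. Moreover,
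\begin{equation}\label{eq:cell}
\text{no $X$--$Y$ separator of size $\lambda$ meets a cell.}
\end{equation}
Indeed, suppose that an $X$--$Y$ separation $(A,B)$ of order $\lambda$ has a vertex $v\in A\cap B\cap D_i$. Take its meet with $(A_{i+1},B_{i+1})$, and then the join with $(A_i,B_i)$. The result is an $X$--$Y$ separation of order $\lambda$ that lies between these two and has $v$ on both sides. This contradicts the maximality of the chain.

\smallskip
\noindent{\sl Few cells contain bottlenecks.} Let $W=S\cup N(D)$. For $1\leq i\leq m$, the pair $(A_i\cup(V(G)\setminus D),\,B_i\cup W)$ is a separation of $G$ of order $\lambda+|W|\leq w$. Fix $\lambda$ disjoint $X$--$Y$ paths in $G[D]$. Each meets every one of $C_1,\ldots,C_m$ exactly once. Together with the one-vertex paths in $W$, they link any two of these separations and label them consistently.

By Lemma~\ref{lem:chain}, $\{1,\ldots,m\}$ splits into at most $c$ intervals such that Lemma~\ref{lem:strip} applies to the two ends $i\leq j$ of each interval. So $D\setminus(A_i\cup B_j)$ contains no bottleneck. Consequently, every bottleneck in $D$ lies in a set $C_i$ with $i$ an end of an interval, or in $D_0$, or in a cell $D_j$ with $j$ the right end of an interval. This leaves at most $4ck$ vertices and $c+1$ cells. If $e=0$, we are done by~\eqref{eq:cell}.

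\smallskip
\noindent{\sl Counting inside a cell.} Let $e\geq1$, let $D'$ be a cell, and put $O=N(D')\cap D$. Then $|O|\leq4k$. Let $C$ be a separator as in the statement such that $C'=C\cap D'$ is non-empty. Let $R$ be the set of vertices reachable from $X\setminus C$ in $G[D]-C$, and let $\overline R=D\setminus(R\cup C)$. Define
\[
X'=D'\cap\bigl(X\cup N(O\cap R)\bigr),\qquad Y'=D'\cap\bigl(Y\cup N(O\cap\overline R)\bigr).
\]
As $C$ varies, there are at most $3^{|O|}\leq81^k$ possible pairs $(X',Y')$.

We have $X'\subseteq R\cup C'$ and $Y'\subseteq\overline R\cup C'$, so $C'$ is an $X'$--$Y'$ separator of $G[D']$. It is minimal. Indeed, for each $v\in C'$ some $X$--$Y$ path meets $C$ only in $v$. This path runs in $R$ before $v$ and in $\overline R$ after $v$. Its maximal subpath in $D'$ through $v$ is therefore an $X'$--$Y'$ path.

Let $C''$ be a minimum $X'$--$Y'$ separator of $G[D']$, and let $\lambda'=|C''|$. By the previous paragraph, $\lambda'\geq1$. We claim that $(C\setminus C')\cup C''$ separates $X$ from $Y$ in $G[D]$. Take an $X$--$Y$ path avoiding $C\setminus C'$. Discard everything up to and including its last vertex in $R\setminus D'$, if there is one. From what remains, discard everything from the first vertex in $\overline R\setminus D'$ onwards, if there is one. The rest is non-empty, because $X\cap\overline R=Y\cap R=\emptyset$ and no edge joins $R$ to $\overline R$. It is an $X'$--$Y'$ path of $G[D']$, so it meets $C''$, as claimed.

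By~\eqref{eq:cell}, we get $|C|-|C'|+\lambda'\geq\lambda+1$, and so $|C'|\leq\lambda'+e-1$. Also $|S\cup N(D')|\leq|W|+4k$. Thus the induction hypothesis for $e-1$ applies to $D',X',Y'$ and counts the bottlenecks in $C'$. The total is at most $4ck+(c+1)81^k\gamma^e\leq\gamma^{e+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torso}]
Skipping the vertices outside $Z$ turns an $S$-cycle of $G$ into one of $\torso(G,Z)$. So i) and ii) exclude each other.

Suppose that i) fails. Add edges to $G$ for as long as this creates no $S$-cycle, and call the result $G^+$. Let $Z$ consist of $S$ and the bottlenecks of $G^+$. By Lemma~\ref{lem:sep}, and Lemma~\ref{lem:count} with $D=V(G)\setminus S$ and $e=2k$, both applied to $G^+$,
\[
|Z|\leq f(k):=k+k^2\gamma^{2k+1}=2^{O(k^3\log k)}.
\]
By maximality, any two non-adjacent vertices of $G^+$ are the ends of a path containing $S$. Hence the neighborhood in $G^+$ of every vertex outside $Z$ is a clique. Any path of $G^+$ whose internal vertices avoid $Z$ can therefore be shortened to an edge. So $\torso(G,Z)$ is a subgraph of $G^+$ and has no $S$-cycle.
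\end{proof}

\section{The algorithm}\label{sec:alg}

We need two known results. The first is the machine characterization of {\sf W[1]}.

\begin{proposition}[\cite{CFG}]\label{prop:machine}
A parameterized problem is in {\sf W[1]} if and only if it is decided by a nondeterministic random access machine with the following bounds, for some computable function $g$. The running time, the registers used, and the numbers stored are bounded by $g(k)\cdot n^{O(1)}$, and all nondeterministic steps are among the last $g(k)$ steps. A nondeterministic step guesses one number.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.1]{PSSTV}}]\label{prop:oracle}
Given an $n$-vertex graph $G$ and an integer $d$, one can deterministically construct, in time $2^{2^{O(d)}}\cdot n^{O(1)}$, a data structure that answers the following queries in time $2^{2^{O(d)}}$: given vertices $u,v,z_1,\ldots,z_d$, does some $u$--$v$ path avoid $z_1,\ldots,z_d$?
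\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The problem is {\sf co-W[1]}-hard by~\cite[Theorem 1.1]{GKMT}. We show that its complement is in {\sf W[1]}. Instances with $k\leq2$ are solvable in polynomial time. For $k\geq3$ we use the following algorithm.
\medskip

\noindent{\bf Algorithm Obstruction}$(G,k)$
\begin{itemize}
\item[] [{\sl Step 1.}] Construct the data structure of Proposition~\ref{prop:oracle} for $d=f(k)$.
\item[] [{\sl Step 2.}] Guess sets $S\subseteq Z\subseteq V(G)$ with $|S|=k$ and $|Z|\leq f(k)$.
\item[] [{\sl Step 3.}] For all distinct $u,v\in Z$, query whether some $u$--$v$ path avoids $Z\setminus\{u,v\}$. The answers give $\torso(G,Z)$.
\item[] [{\sl Step 4.}] Search the torso exhaustively, and accept if it has no $S$-cycle.
\end{itemize}

By Theorem~\ref{thm:torso}, some run accepts if and only if $G$ is not $k$-cyclable. Step 1 is deterministic and takes fixed-parameter time. In it we also tabulate the word operations used by the queries, so that the machine of Proposition~\ref{prop:machine} performs each of them in constant time. The time for Steps 2--4 is then bounded by a computable function of $k$ alone, and Proposition~\ref{prop:machine} applies.
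\end{proof}

The same proof works for the annotated problem of~\cite{GKMT}, in which $S$ is chosen from a given subset of the vertices.

\section{Hardness of the Hypohamiltonicity Problem}\label{sec:hard}

Call a vertex $v$ of $G$ \emph{good} if $G-v$ is Hamiltonian. The property that all vertices are good is in {\sf NP}, and non-Hamiltonicity is in {\sf co-NP}. So the problem is in {\sf DP}, and it remains to prove hardness.

\subsection{A dominating set of good vertices suffices}

We use the following description of the Petersen graph. It consists of a hexagon $h_0h_1\ldots h_5h_0$, vertices $t_0,t_1,t_2$ with $t_j$ adjacent to $h_j$ and $h_{j+3}$, and a vertex $w$ adjacent to $t_0,t_1,t_2$. It is not Hamiltonian.

\begin{lemma}\label{lem:repair}
Let $G$ have at least eight vertices, and let $K\subseteq V(G)$ be such that every vertex outside $K$ has degree three and has a neighbor in $K$. One can construct in polynomial time a graph $G^*$ with $K\subseteq V(G^*)$ and $\Delta(G^*)\leq4\Delta(G)$ such that:
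\begin{itemize}
\item[i)] $G^*$ is Hamiltonian if and only if $G$ is;
\item[ii)] a vertex of $K$ is good in $G^*$ if and only if it is good in $G$;
\item[iii)] if all vertices of $K$ are good in $G$, then all vertices of $G^*$ are good.
\end{itemize}
\end{lemma}

\begin{proof}
We make local replacements and enlarge $K$ until it contains every vertex. We check that each replacement satisfies i) and ii). We also check that the new members of $K$ are good if all the old members are.

\smallskip
\noindent{\sl Phase 1.} Suppose that $w\notin K$ has exactly one neighbor $z$ in $K$, and let $b,c$ be its other neighbors. Replace $w$ by a path $xmy$, add the edges $bx,zx,zy,cy$, and put $m$ into $K$.

A cycle through $w$ can be routed through $xmy$. Conversely, $m$ has degree two, so a cycle of length at least five through $m$ contains $xmy$ and contracts to a cycle through $w$. This gives i) and ii). A Hamiltonian cycle of $G-z$ contains $bwc$, and replacing this by $bxzyc$ shows that $m$ is good.

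Both $x$ and $y$ have degree three and two neighbors in $K$. Hence, after at most $|V(G)|$ replacements, every component of $G-K$ is a vertex or an edge.

\smallskip
\noindent{\sl Phase 2.} We treat these components one at a time. If the component is a vertex $w$ with neighbors $t_0,t_1,t_2$, replace $w$ by a hexagon $h_0\ldots h_5h_0$, and join each $t_j$ to $h_j$ and $h_{j+3}$. If it is an edge $ww'$, name the neighbors so that $t_0=w'$ and $t'_0=w$. Replace both vertices by hexagons in the same way, except that the edge $ww'$ becomes the two edges $h_0h'_0$ and $h_3h'_3$. Put all new vertices into $K$.

The \emph{class} of $h_i$ is $i\bmod3$. From any vertex of a hexagon, one can traverse the whole hexagon and end in either of the two other classes. Hence every cycle through the component can be routed through all the new vertices.

Conversely, let $C$ be a cycle of the new graph that misses no vertex, or misses only one old member of $K$. Let $F$ be formed by the edges of $C$ with an end in the hexagon of $w$.

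Suppose first that the component is a vertex, or that $C$ uses at most one of $h_0h'_0,h_3h'_3$. If it uses one, let the far end of that edge play the role of $t_0$. As $C$ has more than nine vertices, $F$ is a union of disjoint paths with ends among $t_0,t_1,t_2$. So $F$ is a single path. It does not contain all of $t_0,t_1,t_2$, since adding $w$ would then give a Hamiltonian cycle of the Petersen graph. Thus $C$ visits the six vertices of the hexagon consecutively. The same holds for $w'$, and contracting the hexagons gives the required cycle in the old graph.

Suppose next that $C$ uses both edges. Removing them from $F$ leaves disjoint paths that cover the hexagon, whose ends are $h_0,h_3$ and possibly $t_1,t_2$. If $h_0$ and $h_3$ were on different paths, then adding $h_0t_0h_3$ and $t_1wt_2$ would give a Hamiltonian cycle of the Petersen graph. So one path joins $h_0$ to $h_3$, and likewise one joins $h'_0$ to $h'_3$. These two paths and the two edges make up all of $C$, which thus has at most $16$ vertices. This is impossible, as the new graph has at least $18$ vertices. We have proved i) and ii).

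Finally, let $h_i$ be a new vertex. Choose $j\not\equiv i\pmod3$ such that $t_j$ is an old member of $K$. By the symmetry of the hexagon, we may rename the vertices so that $i=0$ and $j=1$. A Hamiltonian cycle of the old graph minus $t_1$ contains $t_0wt_2$. Replace $w$ by the path
\[
h_3\,h_2\,h_1\,t_1\,h_4\,h_5,
\]
whose ends have classes $0$ and $2$. If there is a second hexagon, traverse it completely, starting from the vertex at which it is entered. The resulting cycle misses only $h_0$, so $h_0$ is good.

Each phase at most doubles the degree of any vertex, which gives the degree bound.
\end{proof}

\subsection{From exact covers to cycles}

Let $\mathcal F$ be a family of subsets of $U$, each of size two or three. A subset of $U$ is \emph{coverable} if it is a disjoint union of members of $\mathcal F$. We call $(U,\mathcal F)$ \emph{critical} if $U$ is not coverable and $U\setminus\{z\}$ is coverable for every $z\in U$.

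\paragraph{The flip-flop.} The following graph $F$ is due to Chv\'atal~\cite{Chvatal}. It has four \emph{ports} $a,b,c,d$ and four further vertices $u_{ab},u_{ac},u_{db},u_{dc}$. Each $u_{pq}$ is adjacent to $p$ and $q$, and the remaining edges are $u_{ab}u_{dc}$ and $u_{ac}u_{db}$. We also write $\ell^1=a$, $r^1=d$, $\ell^0=b$, and $r^0=c$.

\begin{lemma}\label{lem:flip}
The graph $F$ has the following properties.
\begin{itemize}
\item[i)] For $\varepsilon\in\{0,1\}$, it has a Hamiltonian path from $\ell^\varepsilon$ to $r^\varepsilon$.
\item[ii)] If disjoint paths, each joining two distinct ports, cover $V(F)$, then each of them joins $\ell^0$ to $r^0$ or $\ell^1$ to $r^1$.
\item[iii)] For $\varepsilon\in\{0,1\}$, it has a dominating set $K_\varepsilon$ such that, for every $v\in K_\varepsilon$, the graph $F-v$ has a Hamiltonian path from $\ell^\varepsilon$ to $r^{1-\varepsilon}$.
\end{itemize}
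\end{lemma}

\begin{proof}
An automorphism exchanges $a$ with $b$ and $d$ with $c$, so we may take $\varepsilon=1$. For i), use $a\,u_{ab}\,b\,u_{db}\,u_{ac}\,c\,u_{dc}\,d$. For iii), take $K_1=\{b,d,u_{ac}\}$ and the paths
\[
a\,u_{ab}\,u_{dc}\,d\,u_{db}\,u_{ac}\,c,\qquad
a\,u_{ac}\,u_{db}\,b\,u_{ab}\,u_{dc}\,c,\qquad
a\,u_{ab}\,b\,u_{db}\,d\,u_{dc}\,c.
\]
For ii), note that adding paths $axd$ and $byc$ and the edge $xy$ turns $F$ into the Petersen graph. Suppose that one of the given paths joins $\{a,d\}$ to $\{b,c\}$. If it is the only path, close it through $xy$. If there is a second path, add $axd$ and $byc$. Either way we get a Hamiltonian cycle of the Petersen graph, a contradiction.
\end{proof}

\begin{lemma}\label{lem:graph}
Suppose that the hypergraph $(U,\mathcal F)$ is connected, $|U|\geq2$, and every element is in at most $12$ sets. One can construct in polynomial time a graph of maximum degree at most $240$ that is hypohamiltonian if and only if $(U,\mathcal F)$ is critical.
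\end{lemma}

\begin{proof}
For each $\{x,y\}\in\mathcal F$ create the \emph{words} $xy$ and $yx$. For each $\{x,y,z\}\in\mathcal F$ create the words $xyz$, $zxy$, and $yzx$. View every word as an arc from its first letter to its last. The resulting digraph on $U$ is connected and Eulerian. So we can order the words cyclically in such a way that each begins with the last letter of its predecessor.

Take one copy of $F$ for each pair of consecutive letters in each word. This gives a cyclic sequence $F_1,\ldots,F_N$. Between $F_i$ and $F_{i+1}$ lies an occurrence of a letter $z$, which we call a \emph{site} of $z$. The site is \emph{inner} if the two copies belong to the same word, and \emph{outer} otherwise. Construct $G$ from the copies and the vertex set $U$ as follows.
\begin{itemize}
\item At every site of $z$, add the edges $r_i^1z$ and $z\ell_{i+1}^1$.
\item At an inner site, also add the edge $r_i^0\ell_{i+1}^0$.
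\item At an outer site of $z$, also add a new vertex $w_i$ adjacent to $r_i^0$, $\ell_{i+1}^0$, and $z$.
\end{itemize}
All vertices outside $U$ have degree three. Each set containing $z$ accounts for one outer site and at most one inner site of $z$, so $\Delta(G)\leq60$.

We cross a site by one of the following \emph{routes}:
\[
\begin{array}{llll}
\text{inner:}& r_i^0\,\ell_{i+1}^0, & r_i^1\,z\,\ell_{i+1}^1;\\[3pt]
\text{outer:}& r_i^0\,w_i\,\ell_{i+1}^0,\quad & r_i^1\,z\,w_i\,\ell_{i+1}^0,\quad & r_i^0\,w_i\,z\,\ell_{i+1}^1.
\end{array}
\]

\noindent{\bf Claim.} {\it A set $U'\subseteq U$ is coverable if and only if $G-(U\setminus U')$ is Hamiltonian.}
\medskip

Given a partition of $U'$ into members of $\mathcal F$, choose one word for each member. Traverse the copies of the chosen words from $\ell^1$ to $r^1$, and all other copies from $\ell^0$ to $r^0$, using Lemma~\ref{lem:flip}~i). Consecutive words share a letter, so they are not both chosen. Hence a route is available at every site, and we obtain the required cycle.

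Conversely, let $C$ be such a cycle. Each port has just one edge leaving its copy. By Lemma~\ref{lem:flip}~ii), $C$ meets $F_i$ in one $\ell^0$--$r^0$ path (\emph{type 0}), in one $\ell^1$--$r^1$ path (\emph{type 1}), or in one path of each kind (\emph{type 2}). Call an edge of $C$ incident with $U$ \emph{heavy} if its other end is in a copy of type 2, and \emph{light} otherwise.

Every site has zero or two light edges:
\begin{itemize}
\item At an inner site, consider the edge $r_i^0\ell_{i+1}^0$. If it is on $C$, then neither copy has type 1, and there is no light edge. Otherwise both have type 1, and there are two.
\item At an outer site, $C$ uses two of the three edges at $w_i$. If it avoids $w_iz$, then neither copy has type 1, and there is no light edge. Otherwise exactly one copy has type 1, and the light edges are $w_iz$ and the edge from that copy to $z$.
\end{itemize}
So every vertex of $U$ is incident with zero or two heavy edges. The heavy edges and the $\ell^1$--$r^1$ paths of the copies of type 2 therefore form a $2$-regular subgraph of $C$. This subgraph misses the $\ell^0$--$r^0$ paths of those copies, so it must be empty. Thus no copy has type 2.

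By the two cases above, all copies of a word have the same type, and no two consecutive words have type 1. Each word of type 1 accounts for two edges of $C$ at each of its letters, and there are no other edges of $C$ at $U$. Hence the words of type 1 partition $U'$. This proves the Claim.
\medskip

Words have at most three letters, so each copy $F_i$ is the first or the last copy of its word. Let $K$ consist of $U$, the set $K_1$ of every first copy, and the set $K_0$ of every other copy. Then $K$ satisfies the hypothesis of Lemma~\ref{lem:repair}. We output the graph $G^*$ of that lemma.

If $G^*$ is hypohamiltonian, then $(U,\mathcal F)$ is critical by Lemma~\ref{lem:repair}~i), ii) and the Claim.

Conversely, let $(U,\mathcal F)$ be critical. By the Claim, $G$ is not Hamiltonian and every vertex of $U$ is good. Let $v\in K\cap V(F_i)$, where $F_i$ is the first copy of a word with first letter $z$. Construct a Hamiltonian cycle of $G-z$ as in the Claim. No word containing $z$ is chosen, so this cycle uses $r_{i-1}^0w_{i-1}\ell_i^0$ and then traverses $F_i$ to $r_i^0$. Replace this part by the route $r_{i-1}^0w_{i-1}z\ell_i^1$, followed by a Hamiltonian path of $F_i-v$ from $\ell_i^1$ to $r_i^0$. This shows that $v$ is good.

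If $F_i$ is not a first copy, let $z$ be the last letter of its word. Use instead a Hamiltonian path of $F_i-v$ from $\ell_i^0$ to $r_i^1$, followed by the route $r_i^1zw_i\ell_{i+1}^0$. So all vertices of $K$ are good, and $G^*$ is hypohamiltonian by Lemma~\ref{lem:repair}.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:DP}]
{\sc Exact Cover by 3-Sets} is {\sf NP}-complete even when every element is in at most three sets~\cite[Problem SP2]{GJ}. Hence it is {\sf DP}-hard to decide, for two such instances $(U_1,\mathcal F_1)$ and $(U_2,\mathcal F_2)$, whether the first is a {\sc yes}-instance and the second is a {\sc no}-instance. We may assume that $U_1$ and $U_2$ are disjoint, that their sizes are positive multiples of three, and that every element is in some set.

\smallskip
\noindent{\sl A switch.} Write $U_2=\{u_i\mid i\in\mathbb Z_n\}$. Let $U_0$ consist of $U_1\cup U_2$ and new elements $p_i,q_i$ for $i\in\mathbb Z_n$. For $i\in\mathbb Z_n$ and $0\leq j<n/3$, put
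\[
L_i=\{u_i,p_i,q_i\},\qquad P_j=\{p_{3j},p_{3j+1},p_{3j+2}\},\qquad Q_j=\{q_{3j+1},q_{3j+2},q_{3j+3}\}.
\]
Let $\mathcal F_0$ consist of $\mathcal F_1\cup\mathcal F_2$ and all these triples except $P_0$. With respect to $\mathcal F_0$:
\begin{itemize}
\item[(a)] $U_0$ is coverable if and only if the first instance is a {\sc yes}-instance;
\item[(b)] $U_0\setminus P_0$ is coverable if and only if both instances are {\sc yes}-instances.
\end{itemize}
For (a), the triples $L_i$ partition $U_0\setminus U_1$, and only members of $\mathcal F_1$ meet $U_1$. For (b), a partition of $U_0\setminus P_0$ cannot use $L_1$, so it uses $Q_0$. Then it cannot use $L_3$, so it uses $P_1$. Continuing, it uses all $Q_j$ and all $P_j$ with $j\geq1$. What remains to be covered is exactly $U_1\cup U_2$.

\smallskip
\noindent{\sl A spare element.} List all pairs $(T,z)$ with $z\in T\in\mathcal F_0$ as $(T_1,z_1),\ldots,(T_m,z_m)$. Let $M$ consist of new elements $\rho_0,\ldots,\rho_m$ and $\sigma_i,\tau_i$ for $1\leq i\leq m$. Put $U=U_0\cup M$, so that $|U|\equiv1\pmod3$. Let $\mathcal F$ consist of $\mathcal F_0$ and the following sets:
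\begin{itemize}
\item for each $i\geq1$, the four triples contained in $\{\rho_{i-1},\rho_i,\sigma_i,\tau_i\}$, which we call the \emph{$i$-th link};
\item for each $i\geq1$, the triple $T'_i=(T_i\setminus\{z_i\})\cup\{\rho_i\}$;
\item the two pairs $\{\rho_0,p_0\}$ and $\{p_1,p_2\}$.
\end{itemize}
This hypergraph is connected. An element of $U_0$ is in at most four members of $\mathcal F_0$, and each of these yields three members of $\mathcal F$ containing it. The elements of $P_0$ are in four sets in total, and those of $M$ are in at most seven. So every element is in at most $12$ sets.

The links have two properties.
\begin{itemize}
\item[(c)] For every $v\in M$, the set $M\setminus\{v\}$ can be partitioned into link triples.
\item[(d)] In a disjoint subfamily of $\mathcal F$ covering all $\sigma_i$ and $\tau_i$, the link triples cover exactly $m$ of $\rho_0,\ldots,\rho_m$.
\end{itemize}
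For (c) with $v=\rho_j$, take $\{\rho_{i-1},\sigma_i,\tau_i\}$ for $i\leq j$ and $\{\rho_i,\sigma_i,\tau_i\}$ for $i>j$. For $v\in\{\sigma_j,\tau_j\}$, take the same triples and replace $v$ by $\rho_j$. For (d), any two triples of a link intersect. So exactly one triple of the $i$-th link is used, and it contains both $\sigma_i$ and $\tau_i$.

\smallskip
\noindent{\sl Correctness.} Counting modulo three, a partition of $U$ must use both pairs. By (d), its link triples cover $\rho_1,\ldots,\rho_m$, so it uses no $T'_i$. Its remaining sets partition $U_0\setminus P_0$. Conversely, a partition of $U_0\setminus P_0$ extends to $U$ by (c). By (b), $U$ is coverable if and only if both instances are {\sc yes}-instances.

Similarly, a partition of $U\setminus\{\rho_0\}$ uses no pair and no $T'_i$, so it contains a partition of $U_0$ into members of $\mathcal F_0$. Conversely, suppose that $U_0$ has such a partition. By (c), $U\setminus\{v\}$ is coverable for every $v\in M$. For $z\in U_0$, let $T$ be the part containing $z$, and let $(T,z)=(T_i,z_i)$. Replace $T$ by $T'_i$ and cover $M\setminus\{\rho_i\}$ by (c). This covers $U\setminus\{z\}$. By (a), all the sets $U\setminus\{z\}$, $z\in U$, are coverable if and only if the first instance is a {\sc yes}-instance.

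Therefore $(U,\mathcal F)$ is critical if and only if the first instance is a {\sc yes}-instance and the second is a {\sc no}-instance. Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:torso} bounds the size of the obstructions but does not list them. A list that is easy to recognize uniformly in $k$ should not be expected, since every non-Hamiltonian graph is an obstruction for $S=V(G)$. On the other hand, our bound on $f$ is probably far from optimal. The separators of Lemma~\ref{lem:sep} have linear size, and the exponential loss occurs only in Lemmata~\ref{lem:chain} and~\ref{lem:count}. We ask whether $f$ can be taken to be a polynomial.

The graphs constructed for Theorem~\ref{thm:DP} are built from fragments of the Petersen graph, and Lemma~\ref{lem:repair} raises degrees. The proof therefore says nothing about planar graphs or cubic graphs. It would be interesting to know whether recognizing hypohamiltonian graphs remains {\sf DP}-complete in these two classes.

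\end{document}
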